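\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{{\mathcal{H}}}
\newcommand{\T}{{\mathcal{T}}}
\newcommand{\G}{{\mathcal{G}}}
\newcommand{\F}{{\mathcal{F}}}
\newcommand{\BMO}{{\mathrm{BMO}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}[thm]{Example}
\newtheorem{defi}[thm]{Definition}

\begin{document}
\title{On the Fefferman--Stein theorem for conditional Hardy spaces of local and nonlocal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the Fefferman--Stein theorem for the fractional Laplacian on an arbitrary open set, conditioned by an arbitrary positive harmonic function. Maximal functions, a square function and atoms define the same space $H^1$, and its dual is a space BMO. No doubling is assumed, and the constants do not depend on the set or on the conditioning. The same holds for the Laplacian on the ball.
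\end{abstract}

\section{Introduction}\label{sec:intro}

Throughout, $0<\alpha<2$, $\alpha<d$, and $x_0$ is a point of an open set $D\subset\Rd$. Nothing else is assumed about $D$. Let $X$ be the isotropic $\alpha$-stable process, $\nu(x)=\mathcal A|x|^{-d-\alpha}$ its L\'evy density, $G_D$ the Green function of $D$, and $P_D(x,z)=\int G_D(x,v)\nu(v-z)dv$. A function $u$ on $\Rd$ is $\alpha$-harmonic in $D$ if $u(x)=\E_xu(X_{\tau_U})$ for all open $U\subset\subset D$ and $x\in U$, where $\tau_U$ is the exit time from $U$. We fix an $\alpha$-harmonic function $h\ge0$ with $h(x_0)=1$. The main examples are $h\equiv1$ and the \emph{singular} functions, which vanish on $D^c$.

For these examples Bogdan, Dyda and Luks \cite{BDL} studied the spaces $\HH^p_h$ of $\alpha$-harmonic functions with finite norm
\[
\|u\|^p_{\HH^p_h}=\sup_{U\subset\subset D}\E_{x_0}\big(|u|^ph^{1-p}\big)(X_{\tau_U})\,.
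\]
For $p>1$ they expressed the norm by a quadratic integral of Hardy--Stein type. For $p=1$ there is no such description, and the space consists of differences of nonnegative $\alpha$-harmonic functions. In classical analysis the proper endpoint of the scale is the smaller space $H^1$ of Fefferman and Stein \cite{FS}. We develop its theory for every $D$ and every $h$.

A point $z\in D^c$ is \emph{accessible} if $P_D(x_0,z)=\infty$, and infinity is accessible if $\int G_D(x_0,v)dv=\infty$. For accessible $z$ and for inaccessible $z\in D^c$ we define, respectively, the measures
\[
K_z(dx)=\lim_{D\ni v\to z}\frac{G_D(x,v)}{G_D(x_0,v)}\,dx\,,\qquad
K_z(dx)=\frac{P_D(x,z)dx+\delta_z(dx)}{P_D(x_0,z)}\,.
\]
By \cite[Theorems 2 and 3]{BKK}, the limit exists and $h=\int K_z\,\omega(dz)$ for a unique probability measure $\omega$ on the set of these points. If $h\equiv1$, then $\omega$ is the $\alpha$-harmonic measure. Each $f\in L^1(\omega)$ defines the $\alpha$-harmonic function $u_f=\int K_zf(z)\omega(dz)$.

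A general open set contains no cones, so we average first. For $y=(x,t)$ in the half-space $\R^{d+1}_+$ and a function or measure $u$ on $\Rd$, let
\[
\hat u(y)=\int p_y(v)u(dv)\,,\qquad p_y(v)=c_{d,\alpha}\,t^\alpha(t^2+|x-v|^2)^{-(d+\alpha)/2}\,,
\]
where $\int p_y=1$. This is the extension of \cite{CS}. We put
\[
\omega^y(dz)=\frac{\hat K_z(y)}{\hat h(y)}\omega(dz)\,,\qquad
r_f(y)=\frac{\hat u_f(y)}{\hat h(y)}=\int f\,d\omega^y\,,\qquad
V=\frac{\hat h}{\widehat{G_D(x_0,\cdot)}}\,.
\]
For $a\ge0$, let $\Gamma_a(z)$ be the set of points of $\R^{d+1}_+$ within hyperbolic distance $a$ of the geodesic from $x_0$ to $z$. Near $z$ it is essentially a cone. The maximal function and the square function of $f$ are
\begin{align*}
N_af(z)&=\sup_{\Gamma_a(z)}|r_f|\,,\\
S_af(z)&=\Big(\sum_{i\in\mathbb Z}\big[\operatorname{osc}\{r_f(y):\,y\in\Gamma_a(z),\ 2^i\le V(y)\le2^{i+1}\}\big]^2\Big)^{1/2}.
\end{align*}

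\begin{defi}
An atom is the constant $1$, or a function $e$ such that $\int e\,d\omega=0$ and $|e|\le d\omega^y/d\omega$ for some $y$. We let $\|f\|_{\rm at}$ be the infimum of $\sum|c_i|$ over the representations $f=\sum c_ie_i$ with atoms $e_i$. We write $g\in\BMO$ if
\[
\|g\|_*^2:=\sup_y\int\big(g-r_g(y)\big)^2d\omega^y<\infty\,,
\]
and we put $\|g\|_\BMO=|\int g\,d\omega|+\|g\|_*$.
\end{defi}

Below $\|\cdot\|_p$ is the norm of $L^p(\omega)$. We write $A\ls B$ if $A\le CB$, and $A\asymp B$ if $A\ls B\ls A$.

\begin{thm}\label{thm:main}
Let $a>0$. For all $f\in L^1(\omega)$,
\[
\|N_0f\|_1\asymp\|N_af\|_1\asymp\Big|\int f\,d\omega\Big|+\|S_af\|_1\asymp\|f\|_{\rm at}\,.
\]
Let $H^1_h$ be the space on which these quantities are finite. Bounded functions are dense in $H^1_h$, and the pairing $\int fg\,d\omega$ identifies the dual of $H^1_h$ with $\BMO$, with comparable norms. All constants depend only on $d$, $\alpha$ and $a$.
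\end{thm}

Thus $D$ may be disconnected, unbounded or arbitrarily thin, and $\omega$ may have atoms or fail to be doubling. Theorem~\ref{thm:ball} is the same statement for the Laplacian on the ball, conditioned by any positive harmonic function. To our knowledge it is new even in the disc. For singular $h$ on Lipschitz sets, and more generally on $\kappa$-fat sets, no averaging is needed. There $H^1_h$ is described by the usual nontangential maximal function of $u_f/h$, and its dual by uniform boundedness of the Hardy--Stein integral of \cite{BDL} (Corollary~\ref{cor:fat}). We do not treat $p<1$.

Section~\ref{sec:kernel} reduces the potential theory to two estimates of $\hat K_z$. Sections~\ref{sec:max} and \ref{sec:char} derive Theorem~\ref{thm:main} from these estimates by real-variable and martingale methods. The Laplacian is treated in Section~\ref{sec:clas}. Section~\ref{sec:F} relates the results to $\HH^p_h$ and to cones in $D$.

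Conditional Hardy spaces go back to Doob \cite{Doob} and Lumer-Na\"{\i}m \cite{LN}. For the fractional Laplacian, boundary limits of $u/h$ were studied in \cite{BD,MR1,Kim}, and the spaces $\HH^p_h$ in \cite{MR2,BDL}. Square functions of nonlocal semigroups are treated in \cite{BBL}, and nontangential estimates in Lipschitz domains in \cite{CFR}, in both cases for $p>1$. For the Laplacian, the $H^1$ theory on rough domains \cite{JK} rests on doubling of the harmonic measure. The probabilistic route of \cite{BGS} is not available here: the maximal function along the conditional process gives a different norm (Example~\ref{ex}). Tolsa \cite{T1,T2} constructed $H^1$ and BMO for non-doubling measures and characterized $H^1$ by a grand maximal function; see also \cite{HYY}. Those spaces are built on a prescribed growth bound for the measure and are not attached to harmonic functions.

Our method is to measure scale by the value of $V$ instead of the distance to the boundary. This is akin to Tolsa's generations of cubes in \cite{T2}. In this scale the kernels are almost symmetric, whatever $\omega$ is. We expand test functions by an iteration in the manner of Carleson \cite{Car} and Uchiyama \cite{U}. Uchiyama's next step uses doubling. We replace it by an inequality modelled on the martingale estimates of Davis and L\'epingle \cite{Lep}.

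\section{Estimates of the Martin kernel}\label{sec:kernel}

We first send $x_0$ to infinity. Let $x_0=0$, $y^*=y/|y|^2$, and let $u^*(x)=|x|^{\alpha-d}u(x^*)$ be the Kelvin transform. By \cite{BZ}, $G_{D^*}(x^*,v^*)=|x|^{d-\alpha}|v|^{d-\alpha}G_D(x,v)$. Direct calculation gives $\nu(x^*-v^*)=|x|^{d+\alpha}|v|^{d+\alpha}\nu(x-v)$ and $\widehat{u^*}(y)=|y|^{\alpha-d}\hat u(y^*)$. Inversion is also a hyperbolic isometry. Hence it preserves all the objects in Theorem~\ref{thm:main}, and we may work in the following setting.

The set $F=D^c$ is compact and carries $\omega$, and $\Gamma_a(z)=\{(x,t):|x-z|\le t\sinh a\}$. The function $G_D(x_0,\cdot)$ is replaced by $G(v)=\lim_{x\to\infty}|x|^{d-\alpha}G_D(x,v)$, a multiple of $\PP_v(\tau_D=\infty)$. A point $w\in F$ is accessible if $\int G(v)\nu(v-w)dv=\infty$. In the accessible and the inaccessible case, respectively,
\[
K_w(dx)=\lim_{D\ni v\to w}\frac{G_D(x,v)}{G(v)}\,dx\,,\qquad
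K_w(dx)=\frac{P_D(x,w)dx+\delta_w(dx)}{\int G(v)\nu(v-w)dv}\,.
\]

Let $B=B(x,R)$, $U=D\cap B$ and $s_U=G_U1\ls R^\alpha$. Consider a measure $\Psi\ge0$ on $\Rd$ and a function $\varphi\ge0$ on $B$ with $\sup\varphi\le C_0\inf\varphi$. For $\rho\le R$ let
\[
T_\rho(\xi)=\varphi(\xi)+\int_{B(x,\rho)^c}\nu(\xi-v)\Psi(dv)\,,\qquad\xi\in B(x,\rho)\,.
\]
We call $(\Psi,\varphi)$ \emph{admissible} in $B$ if $T_R(x)<\infty$ and $\Psi=G_UT_R$ on $B$. By the strong Markov property and the Ikeda--Watanabe formula, admissibility passes to smaller balls. For the same reason the following pairs are admissible: $(G,0)$; $(G_D(\cdot,v),0)$ for $v\in D\setminus\overline B$; $(K_w,0)$ for inaccessible $w\notin\overline B$; and $(G_D\varphi,\varphi)$ for bounded integrable $\varphi\ge0$ comparable to a constant on $B$. We write $T^\circ_\rho$ for the function $T_\rho$ of the pair $(G,0)$.

Every admissible pair satisfies
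\begin{equation}\label{eq:fact}
\Psi\asymp T_{R/2}(x)\,s_U\quad\text{on }B(x,R/2)\,,
\end{equation}
with constants depending only on $d$, $\alpha$ and $C_0$. For $\varphi=0$ this is \cite[Lemma 7]{BKK}. The general case follows since $G_U\varphi\asymp\varphi(x)s_U$, and this term changes $T_{R/2}(x)$ by at most $C\varphi(x)$. In particular,
\begin{equation}\label{eq:tail}
T_{R/2}(x)\asymp\varphi(x)+R^{-\alpha}\hat\Psi(x,R)\,.
\end{equation}

The next lemma is a form of the oscillation argument of \cite{B97,BKK}. Let $I(x,\rho)$ be the smallest closed interval containing the values of $T_\rho/T^\circ_\rho$ on $B(x,\rho)$, and let $\tau=T_{R/2}(x)/T^\circ_{R/2}(x)$.

\begin{lem}\label{lem:osc}
Let $(\Psi,\varphi)$ be admissible in $B(x,R)$. Then $\Psi/G\in I(x,\rho)$ on $D\cap B(x,\rho)$, the intervals are monotone with respect to inclusion of balls, and $I(x,R/4)\subset[\tau/C,C\tau]$. If also $R|\nabla\varphi|\le C_0\varphi$, then $|I(x,\rho)|\ls(\rho/R)^\gamma\tau$ for $\rho\le R/4$, where $0<\gamma\le1$ depends only on $d$ and $\alpha$.
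\end{lem}
\begin{proof}
The first claim holds because $\Psi$ and $G$ are the Green potentials in $D\cap B(x,\rho)$ of $T_\rho$ and $T_\rho^\circ$. Passing to a smaller ball adds to $T_\rho$ and $T_\rho^\circ$ integrals of $\Psi$ and $G$ over the difference of the balls. This gives the second claim. The third follows in the same way, since $\Psi/G\asymp\tau$ on $D\cap B(x,R/2)$ by \eqref{eq:fact}, and $T_{R/2}/T^\circ_{R/2}\asymp\tau$ on $B(x,R/4)$.

Let $\rho_k=\eps^kR$ and $I_k=I(x,\rho_k)=[m_k,M_k]$, where $\eps\le1/16$. We have $I_1\subset[0,K]$ with $K=C\tau$. Let $\theta\in[1/2,1)$ and suppose that $|I_i|\le K\theta^{i-1}$ for $i\le k$. The function $W=T_{\rho_k}-m_kT^\circ_{\rho_k}$ is nonnegative on $B(x,\rho_k)$. We differentiate it on $B(x,\rho_k/2)$. The source $\varphi$ and the region $|v-x|\ge\rho_1$ contribute at most $CK\rho_1^{-1}T^\circ_{\rho_1}(x)$. On the annulus $\rho_{i+1}\le|v-x|<\rho_i$, $1\le i<k$, we have $|\Psi-m_kG|\le K\theta^{i-1}G$ and $|\nabla\nu|\ls\nu/\rho_{i+1}$. Since $\eps\le\theta$, we get $|\nabla W|\ls K\theta^{k-1}\rho_k^{-1}T^\circ_{\rho_k}(x)$. Thus on $B'=B(x,4\rho_{k+1})$,
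\[
|W-W(x)|\le\eta\,T^\circ_{\rho_k}(x)\,,\qquad\text{where }\eta=C\eps K\theta^{k-1}.
\]
Hence $W+\eta T^\circ_{\rho_k}$ is comparable to a constant on $B'$, within a factor depending only on $d$ and $\alpha$. With this source, $(\Psi-(m_k-\eta)G)\mathbf 1_{B(x,\rho_k)}$ is admissible in $B'$. By the third claim,
\[
M_{k+1}-m_k+\eta\le C_1(m_{k+1}-m_k+\eta)\,,
\]
where $C_1=C_1(d,\alpha)\ge1$. Likewise $M_k-m_{k+1}+\eta\le C_1(M_k-M_{k+1}+\eta)$. Adding the two, we get $|I_{k+1}|\le\frac{C_1-1}{C_1+1}|I_k|+2\eta$. For $\theta=C_1/(C_1+1)$ and small $\eps$ this closes the induction. Here $\eps$ may depend on $C_0$. We only use values of $C_0$ determined by $d$ and $\alpha$.
\end{proof}

Under the last assumption of the lemma we let $[\Psi](w)$ be the only point of $\bigcap_\rho I(w,\rho)$. Put $\Theta(y,w)=\hat K_w(y)/\hat G(y)$, so that $V(y)=\int\Theta(y,w)\omega(dw)$.

\begin{lem}\label{lem:kernel}
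There is a continuous function $\Phi(x,R)>0$, strictly decreasing to $0$ in $R$, such that
\begin{equation}\label{eq:Phi}
\Phi(x,R)\ls\Phi(x',2R)\qquad\text{if }|x-x'|\le R\,,
\end{equation}
and the following holds. For $y=(x,t)$, $w,w'\in F$ and $R=t+|x-w|$,
\[
\Theta(y,w)\asymp\Phi(x,R)\,,\qquad
|\Theta(y,w)-\Theta(y,w')|\ls\Big(\frac{|w-w'|}R\Big)^\gamma\Theta(y,w)\,,
\]
where in the second estimate $|w-w'|\le R/10$.
\end{lem}
\begin{proof}
Let $\Psi_y=G_Dp_y$. We claim that $\hat K_w(y)=[\Psi_y](w)$. For inaccessible $w$, both sides equal $\lim_{\rho\to0}T_\rho(w)/T^\circ_\rho(w)$. For accessible $w$,
\[
[\Psi_y](w)=\lim_{D\ni v\to w}\int p_y(\xi)\frac{G_D(\xi,v)}{G(v)}\,d\xi\,.
\]
On $|\xi-w|>\eps$ we may pass to the limit under the integral, because by Lemma~\ref{lem:osc} the integrand changes by a bounded factor as $v$ ranges over $D\cap B(w,\eps/4)$. For such $v$ the rest of the integral is at most $C\|p_y\|_\infty/T^\circ_{\eps/2}(w)$, by Lemma~\ref{lem:osc} applied to $G_D\mathbf 1_{B(w,\eps)}\ls\eps^\alpha$. This tends to $0$ with $\eps$, since $w$ is accessible. The claim follows. Lemma~\ref{lem:osc} in $B(w,R/2)$ now gives the H\"older estimate.

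Let $\Phi_0(x,R)=R^{\alpha-d}\hat G(x,R)^{-2}$. If $t\ge R/10$, then $p_y(w)\asymp R^{-d}$ and $\Psi_y\le G_{\Rd}p_y\ls R^{\alpha-d}$. By Lemma~\ref{lem:osc} and \eqref{eq:tail}, $\Theta(y,w)\asymp\Phi_0(x,R)$.

Next, if $(\Psi,0)$ is admissible in $B(x,R/2)$ and $0<t\le R$, then \eqref{eq:fact} gives
\begin{equation}\label{eq:hat}
\hat\Psi(x,t)\asymp T_{R/4}(x)\Big(t^\alpha+\int_{B(x,R/4)}s_{D\cap B(x,R/2)}\,p_{(x,t)}\Big)\,.
\end{equation}
The bracket does not depend on $\Psi$, so $\hat\Psi/\hat G$ has comparable values at $(x,t)$ and $(x,R)$. When $t<R/10$ we apply this to $K_w$ if $w$ is inaccessible, and to $G_D(\cdot,v)/G(v)$ with $v\to w$ otherwise. We obtain $\Theta(y,w)\asymp\Theta((x,R),w)\asymp\Phi_0(x,R)$.

The bracket in \eqref{eq:hat} is at most $CR^\alpha$, so $\hat G(x,t)\ls\hat G(x,R)$ whenever $t\le R$. Hence $\Phi_0(x,R)\ls(t/R)^{d-\alpha}\Phi_0(x,t)$. Also, $\Phi_0$ satisfies \eqref{eq:Phi} and the reverse inequality, by the form of $p_y$. Thus $\Phi(x,R)=\int_R^\infty\Phi_0(x,s)ds/s$ is comparable to $\Phi_0$ and has the required properties.
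\end{proof}

We put
\begin{equation}\label{eq:V}
V_t(z)=\int\Phi(z,t+|z-w|)\,\omega(dw)\,,
\end{equation}
so that $V_t(z)\asymp V(z,t)$.

\begin{lem}\label{lem:inf}
For $\omega$-almost every $z$ we have $V_t(z)\to\infty$ as $t\to0$.
\end{lem}
\begin{proof}
Suppose that $\sup_tV_t\le n$ on a compact set $F_0\subset F$, and let $h_0=\int_{F_0}K_w\omega(dw)$. Given $y=(x,t)$, let $z$ be a point of $F_0$ nearest to $x$. By \eqref{eq:Phi}, $\Theta(y,w)\ls\Phi(z,t+|z-w|)$ for $w\in F_0$. Hence $\hat h_0\ls n\hat G$, and letting $t\to0$ we get $h_0\ls nG$. Before the inversion this says that $h_0\ls nG_D(x_0,\cdot)$. For $x\in D\setminus\{x_0\}$, the mean value property gives $h_0(x)\ls n(G_D-G_U)(x,x_0)\to0$ as $U\uparrow D$. Thus $\omega(F_0)=0$.
\end{proof}

\section{Maximal functions}\label{sec:max}

From here until the proof of Theorem~\ref{thm:main} we use only the following data. The probability measure $\omega$ lives on a bounded Borel set $E\subset\Rd$. All points belong to $E$, and we write $dz$ for $\omega(dz)$. The function $\Phi$ is continuous, strictly decreasing to $0$ in its second variable, and satisfies \eqref{eq:Phi}. The function \eqref{eq:V} tends to infinity as $t\to0$, for every $z\in E$. Finally, $\kappa_t(z,\cdot)$, $t>0$, is a Borel family of probability densities such that
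\begin{align}
\kappa_t(z,w)&\asymp\Phi(z,t+|z-w|)/V_t(z)\,,\tag{K1}\\
|\kappa_t(z,w)-\kappa_t(z,w')|&\ls\Big(\frac{|w-w'|}{t+|z-w|}\Big)^\gamma\big(\kappa_t(z,w)+\kappa_t(z,w')\big)\,.\tag{K2}
\end{align}
Only for radial maximal functions do we also assume that $\kappa_t$ is continuous in $t$ and
\begin{equation}\tag{K3}
|\kappa_t(z,w)-\kappa_t(z',w)|\ls\frac{|z-z'|}t\,\kappa_t(z,w)\qquad\text{if }|z-z'|\le t\,.
\end{equation}
All constants depend only on those in these assumptions. We put $r_f(z,t)=\int\kappa_t(z,w)f(w)dw$ and
\[
Mf(z)=\sup_t|r_f(z,t)|\,,\qquad Nf(z)=\sup\{|r_f(z',t)|:\,|z'-z|<t\}\,.
\]

The function $t\mapsto V_t(z)$ decreases continuously from $\infty$ to $0$. Let $t(z,\lambda)$ be its inverse. Since $V$ inherits \eqref{eq:Phi}, there are $C\geq 1$ and $c\in(0,1]$ such that
\begin{equation}\label{eq:t}
t(w,C\lambda)\le t(z,\lambda)+|z-w|\,,\qquad t(z,\mu)\ls(\lambda/\mu)^c\,t(z,\lambda)\quad(\lambda\le\mu)\,.
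\end{equation}
Indeed, for $R=t(z,\lambda)+|z-w|$ we have $V_R(w)\le CV_R(z)\le C\lambda$, and the second bound follows by iterating $V_{t/2}\ls V_t$. Let $\beta=c\gamma/2$ and
\begin{gather*}
k_\lambda(z,w)=\kappa_{t(z,\lambda)}(z,w)\,,\qquad A_\lambda f(z)=\int k_\lambda(z,w)f(w)dw\,,\\
\sigma(z,w)=V_{|z-w|}(z)\,,\qquad\varrho_\lambda(z,w)=1\wedge\big(\lambda/\sigma(z,w)\big)^\beta .
\end{gather*}
Thus $\sigma(z,w)\ge\lambda$ means that $|z-w|\le t(z,\lambda)$, and $\sigma(z,z)=\infty$.

\begin{lem}\label{lem:basic}
The following estimates hold.
\begin{itemize}
\item[(a)] $\sigma(z,w)\asymp\sigma(w,z)$ and $\sigma(z,v)\wedge\sigma(v,w)\ls\sigma(z,w)$.
\item[(b)] $\lambda k_\lambda(z,w)\ls\mu k_\mu(z,w)$ if $\lambda\le\mu$ or if $\sigma(z,w)\le\mu$.
\item[(c)] $k_\lambda(z,w)\ls k_{C\lambda}(w,z)$. If $\sigma(z,z')\ge\lambda$, then $k_\lambda(z,\cdot)\ls k_{C\lambda}(z',\cdot)$.
\item[(d)] $k_\lambda(z,v)k_\mu(w,v)\ls k_\lambda(z,w)k_\mu(w,v)+k_\mu(w,z)k_\lambda(z,v)$. If $\lambda\le\mu$, then $\int k_\lambda(z,v)k_\mu(w,v)dv\ls k_\lambda(z,w)$.
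\item[(e)] $|k_\lambda(z,w)-k_\lambda(z,w')|\ls\varrho_\lambda(w,w')^2\,(k_\lambda(z,w)+k_\lambda(z,w'))$.
\item[(f)] $\int k_\mu(z,w)dz\asymp1$ and $\int_{\sigma(z,w)\le s}(k_\mu(z,w)+k_\mu(w,z))dz\ls s/\mu$.
\item[(g)] If $\lambda\le\lambda'\le\mu$, and $b=k_\lambda(z_0,\cdot)$ or $b=1$, then
\[
\int\big(k_\mu(z,w)+k_\mu(w,z)\big)\varrho_{\lambda'}(z,w)\big(b(z)+b(w)\big)dz\ls(\lambda'/\mu)^\beta b(w)\,.
\]
\end{itemize}
\end{lem}
\begin{proof}
Part (a) follows from \eqref{eq:Phi} for $V$, as one of $|z-v|$, $|v-w|$ is at least $|z-w|/2$. By (K1),
\[
\lambda k_\lambda(z,w)\asymp\Phi(z,t(z,\lambda)+|z-w|)\,.
\]
This gives (b), and together with \eqref{eq:t} it gives (c).

For (d) let $R=t(z,\lambda)+t(w,\mu)+|z-w|$. One of $t(z,\lambda)+|z-v|$ and $t(w,\mu)+|w-v|$ is at least $R/2$. Hence
\[
k_\lambda(z,v)k_\mu(w,v)\ls\Phi(z,R)\big[k_\mu(w,v)/\lambda+k_\lambda(z,v)/\mu\big]\,,
\]
and $\Phi(z,R)\ls\lambda k_\lambda(z,w)\wedge\mu k_\mu(w,z)$. Both claims follow.

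If $\sigma=\sigma(w,w')\ge C\lambda$, then by \eqref{eq:t},
\begin{equation}\label{eq:close}
|w-w'|=t(w,\sigma)\ls(\lambda/\sigma)^c\,\big(t(z,\lambda)+|z-w|\big)\,.
\end{equation}
So (K2) gives (e). For smaller $\sigma$, (e) is trivial.

By (c), $k_{\mu/C}(w,z)\ls k_\mu(z,w)\ls k_{C\mu}(w,z)$. This proves the first part of (f), and it reduces the remaining claims to the kernel $k_\mu(w,z)$. On the set $\sigma(w,z)\le s$ this kernel is at most $C(s/\mu)k_s(w,z)$, by (b). This completes (f). By (d), $\int k_s(w,z)b(z)dz\ls b(w)$ for $s\ge\lambda$. So the part of the integral in (g) where $\sigma\le\lambda'$, or where $\sigma\asymp2^i\lambda'\le\mu$, is at most $C2^{-i\beta}2^i(\lambda'/\mu)b(w)$, with $i=0$ in the first case. The part where $\sigma\ge\mu$ is at most $C(\lambda'/\mu)^\beta b(w)$. We sum, using $\beta<1$.
\end{proof}

Let $\Lambda$ be a large constant, chosen in the proofs of Lemmas~\ref{lem:U}, \ref{lem:L} and \ref{lem:chain}. While we choose it, the implicit constants do not depend on it. We put $\lambda_j=\Lambda^j$, $k_j=k_{\lambda_j}$ and $A_j=A_{\lambda_j}$. We fix $j_0$ so small that $t(z,\lambda_{j_0})\ge\operatorname{diam}E$ for all $z$. Then $k_j\asymp1$ for $j\le j_0$.

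Let $\T(b,\mu)$ be the class of functions $\phi$ with
\[
|\phi|\le b\,,\qquad|\phi(w)-\phi(w')|\le\varrho_\mu(w,w')\,\big(b(w)+b(w')\big)\,,
\]
and let $\T_j(z)=\T(k_j(z,\cdot),\lambda_j)$. These are our test functions.

\begin{lem}\label{lem:U}
There is $\theta\in(0,1)$ such that for $f\in L^1(\omega)$ and $\phi\in\T_j(z)$,
\[
\Big|\int f\phi\Big|\ls\G_jf(z):=\sum_{i\ge1}\theta^iA_j\big(|A_{j+i}f|\big)(z)\,.
\]
\end{lem}
\begin{proof}
Let $b=k_j(z,\cdot)$, $\mu\ge\lambda_j$ and $\phi\in\T(b,\mu)$. Let $A^*$ denote the adjoint of $A_{\Lambda\mu}$. By (f), $1/C_1\le A^*1\le C_1$. By (g), $|A^*\phi-\phi A^*1|\ls\Lambda^{-\beta}b$. Hence $\tilde\phi=\phi-A^*\phi/C_1$ satisfies
\[
|\tilde\phi|\le(1-C_1^{-2}+C\Lambda^{-\beta})\,b\le\vartheta b\,,\qquad\vartheta:=1-C_1^{-2}/2\,,
\]
if $\Lambda$ is large. By (e) and (g),
\[
|\tilde\phi(w)-\tilde\phi(w')|\le(\varrho_\mu+C\varrho_{\Lambda\mu})(w,w')\,\big(b(w)+b(w')\big)\,.
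\]
If $\sigma(w,w')\ge\Lambda^2\mu$, the first factor is at most $C\Lambda^{-\beta}\varrho_{\Lambda^2\mu}\le\vartheta\varrho_{\Lambda^2\mu}$. For the other pairs $\varrho_{\Lambda^2\mu}=1$, and the bound on $|\tilde\phi|$ suffices. Thus $\tilde\phi\in\vartheta\,\T(b,\Lambda^2\mu)$.

Iterating from $\mu=\lambda_j$, we get $\phi=C_1^{-1}\sum_{i\ge0}A^*_{j+2i+1}\phi_i$ with $|\phi_i|\le\vartheta^ib$. The series converges uniformly, since $b$ is bounded. We integrate against $f$ and take $\theta=\vartheta^{1/2}$.
\end{proof}

We must now estimate $\sup_j\G_jf$ in $L^1$, where the Hardy--Littlewood theorem is of no use. Consider random points $Z_j$ and $Z_\infty$, each with law $\omega$, such that
\begin{equation}\label{eq:Z}
\sigma(Z_j,Z_\infty)\ge\lambda_{j-1}\,.
\end{equation}
One example is $Z_j=Z_\infty$ for all $j\in\mathbb Z$. Another, indexed by $j\ge j_0$, appears in Lemma~\ref{lem:chain}. Given the whole family $Z$, we draw $W_j$ with density $k_j(Z_j,\cdot)$. Let $L_j$ be the least $l\ge0$ with $\sigma(Z_\infty,W_j)\ge\lambda_{j-l}$.

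\begin{lem}\label{lem:L}
For $l\ge0$,
\begin{equation}\label{eq:Lj}
\PP(L_j\ge l\,|\,Z)\ls\Lambda^{-l}\,,\qquad\PP(W_j\in dw,\,L_j\ge l)\ls\Lambda^{-l}\,dw\,.
\end{equation}
Let $0\le Y_k\le Y$ be functions on $E$, nondecreasing in $k\in\mathbb Z$. Let $m\ge1$ and $J\le\infty$, and suppose that $Y_k(w)\le Y^\#(z)$ whenever $\sigma(z,w)\ge\lambda_{k+m}$ and $k+m\le J$. Then for $n\in\mathbb Z$,
\[
\E\sup_{j\le J}Y_{j+n}(W_j)\ls(|n|+m)\|Y\|_1+\|Y^\#\|_1\,.
\]
\end{lem}
\begin{proof}
If $L_j\ge l\ge4$ and $\Lambda$ is large, then $\sigma(Z_j,W_j)\ls\lambda_{j-l+1}$ by (a) and \eqref{eq:Z}. So \eqref{eq:Lj} follows from (f), with a constant depending on $\Lambda$. By the definition of $L_j$ we have $Y_{j-L_j-m}(W_j)\le Y^\#(Z_\infty)$. Hence
\[
\sup_{j\le J}Y_{j+n}(W_j)\le Y^\#(Z_\infty)+\sum_j\big(Y_{j+|n|}-Y_{j-L_j-m}\big)(W_j)\,.
\]
By \eqref{eq:Lj} and telescoping, the sum has expectation at most
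\[
C\sum_{l\ge0}\Lambda^{-l}\int\sum_j\big(Y_{j+|n|}-Y_{j-l-m}\big)\le C\sum_{l\ge0}\Lambda^{-l}(|n|+l+m)\|Y\|_1\,.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:max}
Let $f\in L^1(\omega)$. Then $Nf\ls\sup_j\G_jf$, and
\begin{equation}\label{eq:GN}
\E\sup_j\G_jf(Z_j)\ls\|Nf\|_1\,.
\end{equation}
In particular $\|\sup_j\G_jf\|_1\asymp\|Nf\|_1$. Under {\rm(K3)}, also $\|Nf\|_1\ls\|Mf\|_1$.
\end{prop}
\begin{proof}
If $|z'-z|<t$ and $\lambda_{j-1}\le V_t(z)\le\lambda_j$, then $\kappa_t(z',\cdot)\in C\T_j(z)$ by (K1), (b) and (e). So Lemma~\ref{lem:U} gives the first claim.

Let $Y_k=\sup_{i\le k}|A_if|$. Since $\G_jf(Z_j)\le\sum_i\theta^i\,\E[Y_{j+i}(W_j)\,|\,Z]$, Lemma~\ref{lem:L} yields
\begin{equation}\label{eq:abs}
\E\sup_{j\le J}\G_jf(Z_j)\ls m\,\|\sup_kY_k\|_1+\|Y^\#\|_1\,.
\end{equation}
For $m=2$ we may take $Y^\#=Nf$. This proves \eqref{eq:GN}.

Assume (K3). Let $i\le k$, $\sigma(z,w)\ge\lambda_{k+m}$ and $t=t(w,\lambda_i)$. By (a) and \eqref{eq:t}, $|z-w|\le\delta_mt$, where $\delta_m\to0$ as $m\to\infty$. For large $m$, the function $\kappa_t(w,\cdot)-\kappa_t(z,\cdot)$ is at most $C\delta_mk_{i+1}(z,\cdot)$ in modulus. By (e), its increments carry the factor $\delta_m\wedge\varrho_{\lambda_i}^2\le\delta_m^{1/2}\varrho_{\lambda_i}$. So it belongs to $C\delta_m^{1/2}\T_{i+1}(z)$, and we may take
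\[
Y^\#=Mf+C\delta_m^{1/2}\sup_{j\le J}\G_jf\,.
\]
For finite $J$ the last supremum is integrable. Indeed, $\|\G_jf\|_1\ls\|f\|_1$ for all $j$ by (f), and $\G_jf\ls\|f\|_1$ for $j\le j_0$. We use \eqref{eq:abs} with $Z_j=Z_\infty$ and large $m$, absorb this term, and let $J\to\infty$.
\end{proof}

\section{Characterization of $H^1_h$}\label{sec:char}

Let $H^1=\{f\in L^1(\omega):\|Nf\|_1<\infty\}$, with the norm $\|Nf\|_1$. We define atoms and $\BMO$ as in the Introduction, using the measures $\kappa_t(z,\cdot)\omega$ in place of $\omega^y$.

We shall embed $H^1$ in a space of martingales. The construction resembles Rota's dilation \cite{Rota}, and it uses Coifman's normalization of kernels from \cite{DJS}.

\begin{lem}\label{lem:chain}
There is a Markov chain $(Z_j)_{j\ge j_0}$ with a limit $Z_\infty$, such that all these points have law $\omega$ and $\sigma(Z_j,Z_n)\ge\lambda_{j-1}$ for $j<n\le\infty$. Given $\F_j=\sigma(Z_{j_0},\dots,Z_j)$, the point $Z_\infty$ has a density $q_j(Z_j,\cdot)\in C\T_j(Z_j)$.
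\end{lem}
\begin{proof}
Let $\chi(s)=1\wedge(2-s)_+$ and $B(z,w)=k_\lambda(z,w)\chi(|z-w|/t(z,\eps\lambda))$. By (f), we can fix a small constant $\eps$ so that the integrals of $B$ in either variable are comparable to $1$. On the support of $B$ we have $\sigma(z,w)\gtrsim\lambda$. By (e) and \eqref{eq:close}, the increments of $B(z,\cdot)$ are bounded by the right-hand side of (e). The same is then true of $\tilde B(z,w)=B(z,w)/\int B(v,w)dv$. Let
\[
s(v,w)=\int\frac{\tilde B(z,v)\tilde B(z,w)}{\int\tilde B(z,w')dw'}\,dz\,.
\]
This kernel is symmetric and $\int s(v,w)dw=1$. By (c) and (d), $\int k_\lambda(z,v)k_\lambda(z,w)dz\ls k_{C\lambda}(v,w)$. Taking $C\lambda=\lambda_j$, we get a symmetric Markov kernel $s_j\ls k_j$, supported on $\sigma\ge c_1\lambda_j$, with
\begin{equation}\label{eq:s}
|s_j(v,w)-s_j(v,w')|\ls\varrho_{\lambda_j}(w,w')^2\,\big(k_j(v,w)+k_j(v,w')\big)\,.
\end{equation}

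We start the chain from $\omega$ and use $s_j$ for the step from $j$ to $j+1$. By symmetry every $Z_j$ has law $\omega$. By (a), there is $c_2\le c_1$ such that $\sigma(z,w)\ge c_2\lambda$ whenever $\sigma(z,v)\wedge\sigma(v,w)\ge c_1\lambda$. Let $c_2\Lambda\ge1\vee c_1$. Backward induction on $j$ gives $\sigma(Z_j,Z_n)\ge c_2\lambda_j\ge\lambda_{j-1}$. Thus $|Z_j-Z_n|\le t(Z_j,\lambda_{j-1})$, which tends to $0$ uniformly by \eqref{eq:t}. So $Z_\infty$ exists, has law $\omega$ and satisfies \eqref{eq:Z}.

Fix $j$ and $z$, and let $b=k_j(z,\cdot)$. For $n>j$ let $\phi_n$ be the density of $Z_n$ given $Z_j=z$. Let $o_n$ be the least constant such that
\[
|\phi_n(w)-\phi_n(w')|\le o_n\big(b(w)+b(w')\big)\qquad\text{if }\sigma(w,w')\ge c_2\lambda_n\,.
\]
Then $o_{j+1}\ls1$. If $\sigma(w,w')\ge c_2\lambda_{n+1}$, we write
\[
\phi_{n+1}(w)-\phi_{n+1}(w')=\int\big(s_n(v,w)-s_n(v,w')\big)\big(\phi_n(v)-\phi_n(w)\big)dv\,.
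\]
Here $\sigma(w,v)\ge c_2\lambda_n$ on the support of the integrand. By \eqref{eq:s} and (g), $o_{n+1}\le C\Lambda^{-2\beta}o_n\le\Lambda^{-\beta}o_n$ for large $\Lambda$. Also $|\phi_{n+1}-\phi_n|\ls o_nb$ by (g). Hence $\phi_n$ converges to a function $q=q_j(z,\cdot)\ls b$, and $|q-\phi_n|\ls\Lambda^{-\beta(n-j)}b$. This is the conditional density of $Z_\infty$. If $c_2\lambda_n\le\sigma(w,w')<c_2\lambda_{n+1}$ with $n>j$, we get
\[
|q(w)-q(w')|\ls\Lambda^{-\beta(n-j)}\big(b(w)+b(w')\big)\,.
\]
Therefore $q\in C\T_j(z)$, where $C$ now depends on $\Lambda$.
\end{proof}

For an integrable $\F_\infty$-measurable $\xi$, let $\xi_j=\E[\xi|\F_j]$ and $\xi_{j_0-1}=0$. Put
\[
\|\xi\|_{\mathbf H}=\E\sup_j|\xi_j|\,,\qquad\|\xi\|_{\mathbf B}=\sup_j\big\|\E\big[|\xi-\xi_{j-1}|\,\big|\,\F_j\big]\big\|_\infty\,.
\]
We use three classical facts, valid for every filtration; see \cite{Gar} and \cite[Chapter VII]{DM}. First, $|\E\xi\eta|\ls\|\xi\|_{\mathbf H}\|\eta\|_{\mathbf B}$ if $\xi$ or $\eta$ is bounded (Fefferman's inequality). Second, $\|\xi\|_{\mathbf H}\asymp\E(\sum|\xi_j-\xi_{j-1}|^2)^{1/2}$ (Davis' inequality). Third, bounded variables are dense in $\mathbf H$.

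\begin{prop}\label{prop:dual}
For $f\in L^1(\omega)$ we have $\|Nf\|_1\asymp\|f(Z_\infty)\|_{\mathbf H}\asymp\|f\|_{\rm at}$. Bounded functions are dense in $H^1$, and $(H^1)^*=\BMO$.
\end{prop}
\begin{proof}
\emph{Step 1.} Lemmas~\ref{lem:chain} and \ref{lem:U} and \eqref{eq:GN} give $\|f\|_1\le\|f(Z_\infty)\|_{\mathbf H}\ls\|Nf\|_1$. In particular $H^1$ is complete.

\emph{Step 2.} Let $\|g\|_\circ=|\int g|+\sup_{\lambda,z}\int k_\lambda(z,w)|g(w)-A_\lambda g(z)|dw$, so that $\|g\|_\circ\le\|g\|_\BMO$. We claim that $\|g(Z_\infty)\|_{\mathbf B}\ls\|g\|_\circ$. Since $q_j\ls k_j$,
\[
\E\big[|g(Z_\infty)-A_jg(Z_j)|\,\big|\,\F_j\big]\ls\|g\|_\circ\,.
\]
By (b) and (c), both $k_j(Z_j,\cdot)$ and $k_{j-1}(Z_{j-1},\cdot)$ dominate a multiple of $k_{j-2}(Z_{j-1},\cdot)$. So $A_jg(Z_j)$ and $A_{j-1}g(Z_{j-1})$ are within $C\|g\|_\circ$ of $A_{j-2}g(Z_{j-1})$. Also $|A_{j_0}g|\ls\|g\|_\circ$, as $k_{j_0}\asymp1$. The claim follows.

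\emph{Step 3.} We show that
\begin{equation}\label{eq:lin}
\|Nf\|_1\ls\sup\Big\{\int fg:\ g\text{ bounded},\ \|g\|_\BMO\le1\Big\}\,.
\end{equation}
The level sets of $Nf$ are unions of open balls, so a countable family of pairs $(z',t)$ suffices in its definition. Hence $\|Nf\|_1$ is the supremum of $\int fg$ over the bounded functions
\[
g(w)=\int\kappa_{t(z)}(z'(z),w)\psi(z)\,dz\,,
\]
where $|\psi|\le1$, $|z'(z)-z|<t(z)$, and $(z'(z),t(z))$ takes finitely many values. Clearly $|\int g|\le1$. Let $\lambda(z)=V_{t(z)}(z)$ and $k^z=k_{\lambda(z)}(z,\cdot)$. The kernel in the integral is comparable to $k^z$ and satisfies (e) with $\lambda=\lambda(z)$.

Fix $b=k_\lambda(z_0,\cdot)$. We write $g=g_1+g_2$, where $g_1$ is the integral over $E_1=\{z:\lambda(z)\ge\lambda\}$. By (d), $\int bk^z\ls b(z)$ for $z\in E_1$. Using both parts of (d),
\[
\int bg_1^2\ls\int_{E_1}\!\int_{E_1}\!\int b(w)k^z(w)k^v(w)\,dw\,dv\,dz\ls\int_{E_1}\!\int_{E_1}k^z(v)b(v)\,dv\,dz\ls1\,.
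\]
In $g_2$ we group the points with $2^{-i-1}\lambda\le\lambda(z)<2^{-i}\lambda$. By (b), (e) and (f),
\[
|g_2(w)-g_2(z_0)|\ls\sum_{i\ge0}\varrho_{2^{-i}\lambda}(z_0,w)\ls1+\log^+\frac\lambda{\sigma(z_0,w)}\,.
\]
By (f), $\int b\,(g_2-g_2(z_0))^2\ls1$. Thus $\|g\|_*\ls1$, which proves \eqref{eq:lin}.

\emph{Step 4.} Let $\Pi\xi(w)=\E[\xi\,|\,Z_\infty=w]$. By Steps 2 and 3 and Fefferman's inequality, $\|N\Pi\xi\|_1\ls\|\xi\|_{\mathbf H}$. Since $\Pi(f(Z_\infty))=f$, we get $\|Nf\|_1\asymp\|f(Z_\infty)\|_{\mathbf H}$. Since $\Pi$ preserves boundedness, bounded functions are dense in $H^1$. For bounded $f$, Steps 1 and 2 give
\begin{equation}\label{eq:pair}
\Big|\int fg\Big|\ls\|Nf\|_1\|g\|_\circ\,.
\end{equation}
So each $g\in\BMO$ defines a functional on $H^1$.

Conversely, $L^2(\omega)\subset H^1$ continuously, by Doob's inequality. Hence each $\ell\in(H^1)^*$ is given by some $g\in L^2(\omega)$. Let $b=k_\lambda(z,\cdot)$, $\int b\psi^2\le1$ and $f=b\,(\psi-\int b\psi)$. By \eqref{eq:lin}, $\|Nf\|_1\ls1$. Since $\ell(f)=\int b\psi\,(g-A_\lambda g(z))$ and $\ell(1)=\int g$, we obtain $\|g\|_\BMO\ls\|\ell\|$.

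\emph{Step 5.} Atoms form a bounded subset of $H^1$, by \eqref{eq:lin}. If $|\psi|\le1$ above, then $f/2$ is an atom. So the supremum of $|\ell(e)|$ over atoms is at least $c\|g\|_\circ$, which dominates a multiple of $\|\ell\|$ by \eqref{eq:pair}. Thus the map $(c_e)\mapsto\sum c_ee$ from $\ell^1$ to $H^1$ has an adjoint which is bounded below. The map is therefore onto, with control of norms (this argument is from \cite{Bon}). Hence $\|f\|_{\rm at}\asymp\|Nf\|_1$.
\end{proof}

We turn to square functions. Part (i) below concerns an analogue of Wilson's intrinsic square function \cite{W}.

\begin{prop}\label{prop:sq}
Let $f\in L^1(\omega)$.

{\rm(i)} Let $\phi_{j,z}\in\T_j(z)$ be a Borel family with $\int\phi_{j,z}=0$, and let $Q_jf(z)=\int f\phi_{j,z}$. Then $\|(\sum_j|Q_jf|^2)^{1/2}\|_1\ls\|f\|_{\rm at}$.

{\rm(ii)} Let $O_j=|A_{j+1}f-A_jf|$ and $m\ge1$. Suppose that Borel functions $\tilde O_j$ satisfy
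\[
O_j(w)+|A_jf(w)-A_jf(z)|\le\tilde O_j(z)\qquad\text{whenever }\sigma(z,w)\ge\lambda_{j+m}\,.
\]
Let $\tilde S=(\sum_j\tilde O_j^2)^{1/2}$. Then $\|Nf\|_1\le C_m\big(|\int f|+\|\tilde S\|_1\big)$.
\end{prop}
\begin{proof}
(i) Let $j\le i$. We subtract $\phi_{j,z}(v)$ from $\phi_{j,z}$ and use (g) to get
\[
\Big|\int\phi_{j,z}\phi_{i,v}\Big|\ls\Lambda^{-\beta(i-j)}k_j(z,v)\,.
\]
By (f) and Schur's test, $\|Q_jQ_i^*\|_{L^2\to L^2}\ls\Lambda^{-\beta|i-j|}$. Hence $\|\sum_jQ_j^*\psi_j\|_2^2\ls\sum_j\|\psi_j\|_2^2$, and by duality
\begin{equation}\label{eq:L2}
\sum_j\|Q_jg\|_2^2\ls\|g\|_2^2\,.
\end{equation}
It suffices to consider an atom $e$ with $\int e=0$ and $|e|\le b=k_\lambda(z_0,\cdot)$. If $\lambda_j\le\lambda$, we subtract $\phi_{j,z}(z_0)$ from $\phi_{j,z}$. By (f) and (g),
\[
\|Q_je\|_1\ls\int\varrho_{\lambda_j}(w,z_0)b(w)dw\ls(\lambda_j/\lambda)^\beta.
\]
If $\lambda_j>\lambda$, let $g=e/\sqrt b$. Then $|g|\le\sqrt b$ and $\|g\|_2\le1$. By (e) and (g),
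\[
\big|Q_je(z)-\sqrt{b(z)}\,Q_jg(z)\big|\le\int k_j(z,w)|b(w)-b(z)|dw\ls(\lambda/\lambda_j)^\beta b(z)\,.
\]
These bounds are summable in $L^1$. Finally, $\int\sqrt b\,(\sum_j|Q_jg|^2)^{1/2}\ls1$ by \eqref{eq:L2}.

(ii) Constants may now depend on $m$. Let $\xi=f(Z_\infty)$, and let $W_j$ and $L_j$ be associated with the chain. Put
\[
\Delta_j=\sum_{i\ge1}\theta^i\,\E\big[|A_{j+i}f(W_j)-A_jf(Z_\infty)|\,\big|\,Z\big]\,.
\]
Lemma~\ref{lem:U}, applied to $f$ minus a constant, gives $|\xi_j-A_jf(Z_\infty)|\ls\Delta_j$. Since $1\in C\T_{j_0}(Z_{j_0})$, it also gives $|\int f-A_{j_0}f(Z_\infty)|\ls\Delta_{j_0}$. Therefore
\[
|\xi_{j_0}|\ls\Big|\int f\Big|+\Delta_{j_0}\,,\qquad|\xi_{j+1}-\xi_j|\ls\Delta_j+\Delta_{j+1}+\tilde O_j(Z_\infty)\,.
\]
By Davis' inequality and Proposition~\ref{prop:dual}, it remains to prove that $\E(\sum_j\Delta_j^2)^{1/2}\ls\|\tilde S\|_1$.

On $\{L_j=l\}$ we telescope down to the level $j-l-m$, at which we pass from $W_j$ to $Z_\infty$. This gives
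\[
|A_{j+i}f(W_j)-A_jf(Z_\infty)|\le2\sum_{n=-l-m}^{i}\big(O_{j+n}(W_j)+\tilde O_{j+n}(Z_\infty)\big)\,.
\]
By \eqref{eq:Lj} and Jensen's inequality,
\[
\E\Big(\sum_j\tilde O_{j+n}(Z_\infty)^2\mathbf 1_{L_j=l}\Big)^{1/2}\ls\Lambda^{-l/2}\|\tilde S\|_1\,.
\]
Let $Y_k=(\sum_{i\le k}O_i^2)^{1/2}$. Then $O_k^2\le2Y_k(Y_k-Y_{k-1})$, and Lemma~\ref{lem:L} applies with $Y=Y^\#=\tilde S$. By that lemma, \eqref{eq:Lj} and the Cauchy--Schwarz inequality,
\begin{align*}
&\Big[\E\Big(\sum_jO_{j+n}(W_j)^2\mathbf 1_{L_j=l}\Big)^{1/2}\Big]^2\\
&\quad\le2\,\E\sup_jY_{j+n}(W_j)\cdot\E\sum_j(Y_{j+n}-Y_{j+n-1})(W_j)\mathbf 1_{L_j=l}\\
&\quad\ls(1+|n|)\Lambda^{-l}\|\tilde S\|_1^2\,.
\end{align*}
We conclude by Minkowski's inequality, because
\[
\sum_{i\ge1}\sum_{l\ge0}\sum_{n=-l-m}^i\theta^i\Lambda^{-l/2}(1+|n|)^{1/2}<\infty\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We return to the setting of Section~\ref{sec:kernel}. Let $E\subset F$ be the set of full measure from Lemma~\ref{lem:inf}, and let $\kappa_t(z,\cdot)$ be the density of $\omega^{(z,t)}$. Lemma~\ref{lem:kernel} gives (K1) and (K2), and $|\nabla_xp_y|\ls p_y/t$ gives (K3). The constants depend only on $d$ and $\alpha$.

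Given $y=(x,t)$, choose $z\in E$ with $|x-z|\le t+\operatorname{dist}(x,E)$. By Lemma~\ref{lem:kernel}, the density of $\omega^y$ is comparable to $\kappa_{t+|x-z|}(z,\cdot)$. So the two definitions of atoms, and of $\BMO$, give comparable norms.

Let $z\in E$, $y\in\Gamma_a(z)$ and $2^i\le V(y)\le2^{i+1}$. By Lemma~\ref{lem:kernel}, (b) and \eqref{eq:close}, the density of $\omega^y$ lies in $C_a\T_j(z)$, for some $j=j(i)$ with $\lambda_j\asymp2^i$. Hence $Mf=N_0f\le N_af\ls\sup_j\G_jf$. Propositions~\ref{prop:max} and \ref{prop:dual} now give all the claims except those on $S_a$.

In each layer of $\Gamma_a(z)$ we choose, in a Borel way, two points which realize at least half of the oscillation of $r_f$. The difference of the two densities has integral zero and lies in $C_a\T_{j(i)}(z)$. Each $j$ corresponds to boundedly many $i$. So Proposition~\ref{prop:sq}(i) gives $\|S_af\|_1\ls\|f\|_{\rm at}$, and clearly $|\int f\,d\omega|\le\|f\|_{\rm at}$.

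Conversely, let $m=m(a)$ be large and $\sigma(z,w)\ge\lambda_{j+m}$. By (a) and \eqref{eq:t}, the points $(w,t(w,\lambda_j))$, $(w,t(w,\lambda_{j+1}))$ and $(z,t(z,\lambda_j))$ lie in $\Gamma_a(z)$. At these points $V\asymp\lambda_j$. The cone is connected and $V$ is continuous, so consecutive nonempty layers intersect. Thus the hypothesis of Proposition~\ref{prop:sq}(ii) holds with $\tilde O_j(z)$ equal to twice the sum of the oscillations over the boundedly many layers with $2^i\asymp\lambda_j$. Then $\tilde S\ls S_af$, and the proof is complete.
\end{proof}

\section{Classical Hardy spaces}\label{sec:clas}

Let $d\ge2$, and let $P(y,z)=(1-|y|^2)|y-z|^{-d}$ be the Poisson kernel of the unit ball. Let $\omega$ be any probability measure on the sphere. We put
\[
h(y)=\int P(y,z)\omega(dz)\,,\qquad\omega^y=\frac{P(y,\cdot)\,\omega}{h(y)}\,,\qquad V(y)=\frac{h(y)}{1-|y|^2}\,.
\]
Then $r_f(y)=\int f\,d\omega^y$ is a ratio of harmonic functions. Let $\Gamma_a(z)$ be the closed hyperbolic $a$-neighbourhood of the radius ending at $z$. We define $N_a$, $S_a$, atoms and $\BMO$ as before, with empty layers contributing zero to $S_a$.

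\begin{thm}\label{thm:ball}
The conclusions of Theorem~\ref{thm:main} hold in this setting, with constants depending only on $d$ and $a$.
\end{thm}
\begin{proof}
Take $\Phi(z,R)=R^{-d}$, and let $\kappa_t(z,\cdot)$ be the density of $\omega^{(1-t)_+z}$. For $t\le1$ we have $|(1-t)z-w|\asymp t+|z-w|$, and for $t\ge1$ we have $\kappa_t=1$. This gives (K1), and differentiation gives (K2) and (K3). By the differentiation theorem for measures, $\liminf_{t\to0}t^{1-d}\omega(B(z,t))>0$ for $\omega$-almost every $z$. For such $z$ we get $V_t(z)\to\infty$.

We now repeat the proof of Theorem~\ref{thm:main}. The only change is that $V\asymp V_t(z)$ at $(1-t)_+z$ only for $t\ls1$. This does no harm, since at the remaining levels $A_jf=A_{j+1}f=\int f\,d\omega$ and we take $\tilde O_j=0$.
\end{proof}

For $h\equiv1$ the layers are the usual dyadic pieces of the cone. Up to a change of aperture, $S_a$ is then Lusin's area integral, and we recover the classical theorem of \cite{FS} for the ball. In that case $\|N_af\|_1$ is also comparable to the expected maximum of $|r_f|$ along Brownian motion \cite{BGS}. This comparison does not survive conditioning.

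\begin{example}\label{ex}
{\rm Let $\omega=\eps\delta_z+(1-\eps)\delta_{-z}$ with $\eps\le1/2$, and let $f=\eps^{-1}\mathbf 1_{\{z\}}$. Then $N_af(z)\le1/\eps$ and $N_af(-z)\ls1$, so $\|N_af\|_1\ls1$. Along the $h$-conditioned Brownian motion from the origin, $r_f$ is a bounded continuous martingale which starts at $1$ and ends at $0$ or $1/\eps$. It reaches $\lambda\in[1,1/\eps)$ with probability $1/\lambda$. Its expected supremum is therefore $1+\log(1/\eps)$, which is unbounded in $\eps$.}
\end{example}

We also note that boundary data $f\in L^1(\omega)$ have to be assumed at the outset. If $\omega=\delta_z$, then $P(\cdot,-z)/h$ is bounded on $\Gamma_a(z)$, but it is not of the form $r_f$.

\section{Further results}\label{sec:F}

We return to the fractional Laplacian, with $h\equiv1$ or $h$ singular. The following consequence of Lemma~\ref{lem:kernel} is obtained by standard arguments (compare \cite{LN,MR2}). It places $H^1_h$ at the end of the scale $\HH^p_h$.

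\begin{prop}\label{prop:Lp}
If $f\in L^1(\omega)$, then for $\omega$-almost every $z$ we have $r_f(y)\to f(z)$ as $y\to z$ in $\Gamma_a(z)$. If $1<p<\infty$, then $\HH^p_h=\{u_f:f\in L^p(\omega)\}$ and $\|u_f\|_{\HH^p_h}=\|f\|_p\asymp\|N_af\|_p$.
\end{prop}
\begin{proof}
After the inversion, Lemma~\ref{lem:kernel} bounds $N_af$ by a multiple of the centered maximal function of $f$ with respect to $\omega$. By Besicovitch's theorem, $N_a$ is of weak type $(1,1)$ and bounded on $L^p(\omega)$. For continuous $f$ the limit follows from Lemmas~\ref{lem:kernel} and \ref{lem:inf}, and the general case follows by density. This also gives $\|f\|_p\asymp\|N_af\|_p$.

By Jensen's inequality $|u_f|^ph^{1-p}\le u_{|f|^p}$, so $\|u_f\|_{\HH^p_h}\le\|f\|_p$. Conversely, let $u\in\HH^p_h$. As $U\uparrow D$, the functions $\E_x(|u|^ph^{1-p})(X_{\tau_U})$ increase to an $\alpha$-harmonic function $v$. Its representing measure $\mu$ has mass $\|u\|^p_{\HH^p_h}$. By Young's inequality,
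\[
\pm p\lambda^{p-1}u\le v+(p-1)\lambda^ph\,,\qquad\lambda>0\,.
\]
By uniqueness of the representation, the same inequalities hold for the representing measures. Letting $\lambda\to\infty$ on $\omega$-null sets, we see that $u=u_f$ for some $f$. Optimizing in $\lambda$, we get $|f|^p\omega\le\mu$.
\end{proof}

An open set $D$ is $\kappa$-fat if there is $R_0>0$ such that $D\cap B(z,t)$ contains a ball of radius $\kappa t$ for all $z\in\partial D$ and $t<R_0$. Let $\delta_D(x)=\operatorname{dist}(x,D^c)$.

\begin{cor}\label{cor:fat}
Let $D$ be bounded and $\kappa$-fat, let $h$ be singular, and let $A$ be large enough. For $f\in L^1(\omega)$ and $g\in L^2(\omega)$,
\begin{align*}
\|f\|_{\rm at}&\asymp\int_{\partial D}\sup\Big\{\frac{|u_f(x)|}{h(x)}:\,x\in D,\ |x-z|\le A\delta_D(x)\Big\}\,\omega(dz)\,,\\
\|g\|_*^2&\asymp\sup_{x\in D}\frac1{h(x)}\int_DG_D(x,v)\int_D\Big[\frac{u_g(w)}{h(w)}-\frac{u_g(v)}{h(v)}\Big]^2h(w)\nu(w-v)\,dw\,dv\,.
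\end{align*}
Here $dw$ and $dv$ denote Lebesgue measure, and the constants do not depend on $h$.
\end{cor}
\begin{proof}
For $x\in D$ let $\omega^x(dw)=K_w(x)\omega(dw)/h(x)$. By Harnack's inequality and the Poisson formula for balls, $\omega^x$ is comparable to $\omega^{(x,\delta_D(x))}$. Decreasing $R_0$, we may assume that $R_0<\delta_D(x_0)/2$. For $t<R_0$ let $x(z,t)$ be a Borel choice of a point of $B(z,t)$ with $\delta_D(x(z,t))\ge\kappa t/2$. For $t\ge R_0$ let $x(z,t)=x_0$.

The inversion of Section~\ref{sec:kernel} is bi-Lipschitz near $\partial D$. After it, $K_w(x)=[G_D(x,\cdot)](w)$. By Lemmas~\ref{lem:osc} and \ref{lem:kernel}, the densities of $\omega^{x(z,t)}$ satisfy (K1) and (K2), with the same $\Phi$ as before. They are comparable to the densities used in the proof of Theorem~\ref{thm:main}, so they define comparable norms $\|\cdot\|_{\rm at}$ and $\|\cdot\|_*$.

For large $A$, the cone at $z$ contains $x(z',t)$ for all the pairs $(z',t)$ in the definition of $Nf(z)$. Conversely, for every $x$ in the cone the density of $\omega^x$ lies in $C\T_j(z)$ for some $j$. Propositions~\ref{prop:max} and \ref{prop:dual} now give the first comparison.

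Every $\omega^x$ is comparable to some $\omega^{x(z,t)}$. So $\|g\|_*^2$ is comparable to the supremum of the variances of $g$ under $\omega^x$, $x\in D$. We apply Proposition~\ref{prop:Lp} with $p=2$ and base point $x$. By the conditional Hardy--Stein identity \cite[Section 3]{BDL}, the variance under $\omega^x$ equals the expression under the supremum.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBL} R.~Ba\~nuelos, K.~Bogdan and T.~Luks. Hardy--Stein identities and square functions for semigroups. {\em J. London Math. Soc.}, 94:462--478, 2016.

\bibitem{B97} K.~Bogdan. The boundary Harnack principle for the fractional Laplacian. {\em Studia Math.}, 123:43--80, 1997.

\bibitem{BD} K.~Bogdan and B.~Dyda. Relative Fatou theorem for harmonic functions of rotation invariant stable processes in smooth domains. {\em Studia Math.}, 157:83--96, 2003.

\bibitem{BDL} K.~Bogdan, B.~Dyda and T.~Luks. On Hardy spaces of local and nonlocal operators. {\em Hiroshima Math. J.}, 44:193--215, 2014. arXiv:1109.0210.

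\bibitem{BKK} K.~Bogdan, T.~Kulczycki and M.~Kwa\'snicki. Estimates and structure of $\alpha$-harmonic functions. {\em Probab. Theory Related Fields}, 140:345--381, 2008. arXiv:math/0607561.

\bibitem{BZ} K.~Bogdan and T.~\.Zak. On Kelvin transformation. {\em J. Theoret. Probab.}, 19:89--120, 2006.

\bibitem{Bon} F.~F. Bonsall. A general atomic decomposition theorem and Banach's closed range theorem. {\em Quart. J. Math. Oxford}, 42:9--14, 1991.

\bibitem{BGS} D.~L. Burkholder, R.~F. Gundy and M.~L. Silverstein. A maximal function characterization of the class $H^p$. {\em Trans. Amer. Math. Soc.}, 157:137--153, 1971.

\bibitem{CS} L.~Caffarelli and L.~Silvestre. An extension problem related to the fractional Laplacian. {\em Comm. Partial Differential Equations}, 32:1245--1260, 2007.

\bibitem{Car} L.~Carleson. Two remarks on $H^1$ and BMO. {\em Adv. Math.}, 22:269--277, 1976.

\bibitem{CFR} R.~Colombo, X.~Fern\'andez-Real and X.~Ros-Oton. The fractional Laplacian in Lipschitz domains: Dahlberg's theorem and $L^2$-solvability. arXiv:2607.14909, 2026.

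\bibitem{DJS} G.~David, J.-L. Journ\'e and S.~Semmes. Op\'erateurs de Calder\'on--Zygmund, fonctions para-accr\'etives et interpolation. {\em Rev. Mat. Iberoamericana}, 1(4):1--56, 1985.

\bibitem{DM} C.~Dellacherie and P.-A. Meyer. {\em Probabilities and potential. B}. North-Holland, Amsterdam, 1982.

\bibitem{Doob} J.~L. Doob. A relativized Fatou theorem. {\em Proc. Nat. Acad. Sci. U.S.A.}, 45:215--222, 1959.

\bibitem{FS} C.~Fefferman and E.~M. Stein. $H^p$ spaces of several variables. {\em Acta Math.}, 129:137--193, 1972.

\bibitem{Gar} A.~M. Garsia. {\em Martingale inequalities: Seminar notes on recent progress}. Benjamin, Reading, 1973.

\bibitem{HYY} T.~Hyt\"onen, Da.~Yang and Do.~Yang. The Hardy space $H^1$ on non-homogeneous metric spaces. {\em Math. Proc. Cambridge Philos. Soc.}, 153:9--31, 2012.

\bibitem{JK} D.~S. Jerison and C.~E. Kenig. Boundary behavior of harmonic functions in non-tangentially accessible domains. {\em Adv. Math.}, 46:80--147, 1982.

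\bibitem{Kim} P.~Kim. Relative Fatou's theorem for $(-\Delta)^{\alpha/2}$-harmonic functions in bounded $\kappa$-fat open sets. {\em J. Funct. Anal.}, 234:70--105, 2006.

\bibitem{Lep} D.~L\'epingle. Une in\'egalit\'e de martingales. In {\em S\'eminaire de Probabilit\'es XII}, Lecture Notes in Math. 649, pages 134--137. Springer, 1978.

\bibitem{LN} L.~Lumer-Na\"{\i}m. $H^p$-spaces of harmonic functions. {\em Ann. Inst. Fourier}, 17(2):425--469, 1967.

\bibitem{MR1} K.~Michalik and M.~Ryznar. Relative Fatou theorem for $\alpha$-harmonic functions in Lipschitz domains. {\em Illinois J. Math.}, 48:977--998, 2004.

\bibitem{MR2} K.~Michalik and M.~Ryznar. Hardy spaces for $\alpha$-harmonic functions in regular domains. {\em Math. Z.}, 265:173--186, 2010.

\bibitem{Rota} G.-C. Rota. An ``Alternierende Verfahren'' for general positive operators. {\em Bull. Amer. Math. Soc.}, 68:95--102, 1962.

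\bibitem{T1} X.~Tolsa. BMO, $H^1$, and Calder\'on--Zygmund operators for non doubling measures. {\em Math. Ann.}, 319:89--149, 2001.

\bibitem{T2} X.~Tolsa. The space $H^1$ for nondoubling measures in terms of a grand maximal operator. {\em Trans. Amer. Math. Soc.}, 355:315--348, 2003.

\bibitem{U} A.~Uchiyama. A maximal function characterization of $H^p$ on the space of homogeneous type. {\em Trans. Amer. Math. Soc.}, 262:579--592, 1980.

\bibitem{W} M.~Wilson. The intrinsic square function. {\em Rev. Mat. Iberoam.}, 23:771--791, 2007.

\end{thebibliography}
\end{document}
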